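\documentclass[reqno]{amsart}

\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}

\theoremstyle{remark}
\newtheorem{ex}[de]{Example}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Closed Modules of Differentiable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Segal and Nachbin asked for a description of the closed subalgebras of $C^m(M)$, and of the
closed modules over them, in the spirit of Whitney's spectral theorem for ideals.
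We give one that holds for every subalgebra $A$, in every dimension, and for functions with values
in any locally convex space: a closed $A$-module is determined modulo the $(m+1)$st powers of the
ideals of points of $A$.
We also give a pointwise test for membership in the closure of an arbitrary module,
find all Fr\'echet spaces for which Whitney's theorem holds with approximate jets,
and show that closed subalgebras are not determined by those of finite codimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two classical theorems reduce approximation on a manifold $M$ to conditions at points.
The Stone--Weierstrass theorem recovers a closed subalgebra of $C^0(M)$ from its level sets.
Whitney's spectral theorem~\cite{W} recovers a closed ideal of $C^m(M)$ from its jets.
The problem of describing the closed subalgebras of $C^m(M)$ is attributed to Segal (see~\cite{AKOW}).
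Nachbin~\cite{N2} placed ideals and subalgebras in one framework by asking for the closure of a module of
vector-valued $C^m$ functions over a subalgebra of $C^m(M)$.
That problem is the subject of this paper.

The dense subalgebras were characterized by Nachbin in~\cite{N1}.
In~\cite{T}, Tougeron extended Whitney's theorem to algebras generated by the components of a smooth
map satisfying a metric regularity condition.
Allan, Kakiko, O'Farrell and Watson~\cite{AKOW} showed that Taylor series determine the closure of a
finitely generated, point-separating subalgebra of $C^\infty(\R)$.
Each of these results restricts the algebra.
Our first two theorems do not. In particular, they do not assume that it is finitely generated
or that it separates points.

Let $1 \le m \le \infty$, let $E$ be a locally convex space, and let $A$ be a subalgebra of
$C^m(M)$ containing the constants. For $a \in M$, write
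\[
  \fm_a := \{ g \in A \mid g(a) = 0 \},
\]
and write $\fm_a^{k+1} C^m(M,E)$ for the set of finite sums of products $g_0 \cdots g_k h$ with
$g_i \in \fm_a$ and $h \in C^m(M,E)$.

\begin{thm}\label{thm:main1}
Every closed $A$-submodule $W$ of $C^m(M,E)$ satisfies
\[
  W = \bigcap_{a,\,k} \big( W + \fm_a^{k+1} C^m(M,E) \big),
\]
where $a$ ranges over $M$ and $k$ ranges over the integers with $1 \le k \le m$.
\end{thm}

When $m$ is finite only $k = m$ matters, and the exponent $m+1$ cannot be lowered.
For $A = C^\infty(M)$ and $E = \R$, this is Whitney's theorem.
For $W = A$, it says that a function belongs to a closed subalgebra as soon as it does so modulo
the ideals generated by these powers of the $\fm_a$.

The theorem comes from a test which also applies to modules that are not closed.
Fix a compact domain $K \subseteq M$, an integer $1 \le k \le m$ and a continuous seminorm $p$ on $E$.
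Write $|h|_j(x)$ for the size of the $j$th derivatives of $h$ at $x$, measured by $p$, and
$\|\cdot\|_{K,k}$ for the $C^k$ seminorm on $K$. (Precise definitions are in Section~\ref{se:background}.)
The \dfn{intrinsic pseudometric} of $A$ on $K$ is
\[
  \rho(x,y) := \sup \{ |g(x) - g(y)| \mid g \in A,\ \|g\|_{K,k} \le 1 \}.
\]
The balls $B(a,r) := \{ x \in K \mid \rho(x,a) \le r \}$ shrink to the level set of $A$ through $a$ in $K$.
The \dfn{local error} of $f \in C^m(M,E)$ with respect to a submodule $W$ is
\begin{equation}\label{eq:error}
  e(a,r) := \inf_{w \in W} \ \max_{0 \le j \le k} \ r^{j-k} \sup_{x \in B(a,r)} |f-w|_j(x).
\end{equation}

\begin{thm}\label{thm:main2}
Let $W$ be any $A$-submodule of $C^m(M,E)$.
Then $f$ is in the closure of $W$ if and only if, for all $K$, $k$ and $p$ as above and each $a \in K$,
\[
  \lim_{r \to 0} \ \big(\log (1/r)\big)^k \, e(a,r) = 0 .
\]
\end{thm}

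The substance of the theorem is that no uniformity in $a$ is required.
The logarithm can be dropped when $\rho$ is replaced by the pseudometric defined by finitely many
elements of $A$. We do not know whether it can always be dropped.

One would like to go further, and to ask only that the derivatives of $f$ can be
\emph{approximated} on each level set, with no reference to nearby points.
This is the kind of test considered in~\cite{N2}.
Already for $A = C^m(M)$, there is a real difference between matching jets and approximating them.

\begin{thm}\label{thm:main3}
Let $W$ range over the $C^m(M)$-submodules of $C^m(M,E)$, let $a$ range over $M$, and let $k$ range over the
integers with $1 \le k \le m$.
\begin{enumerate}
\item If $j^k_a f$ belongs to $j^k_a W$ for all $a$ and $k$, then $f$ is in the closure of $W$.
\item Suppose that $E$ is metrizable. Then \textup{(1)} remains true for all $W$ and $f$, with $j^k_a W$ replaced by
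its closure, if and only if the kernel of every continuous seminorm on $E$ has finite codimension.
\end{enumerate}
\end{thm}

Up to isomorphism, the Fr\'echet spaces with the property in (2) are the spaces $\R^d$ and $\R^\N$.
So the approximate form of Whitney's theorem fails even for nuclear spaces such as $C^\infty(\R)$.
From this we deduce that the sums in Theorem~\ref{thm:main1} cannot be replaced by their closures,
even when $W = A$.

\begin{thm}\label{thm:main4}
There are closed subalgebras $A \subsetneq B$ of $C^\infty(\R^2)$ such that:
\begin{enumerate}
\item $A + \fm_a^{k} B$ is dense in $B$ for all $a \in \R^2$ and $k \ge 1$, where $\fm_a$ is taken in $A$;
\item no proper closed subalgebra of finite codimension in $B$ contains $A$.
\end{enumerate}
\end{thm}

All four theorems are proved in Section~\ref{se:closures}.
The first three rest on a localization result, Theorem~\ref{thm:local}, whose proof is postponed
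to Section~\ref{se:proof}.
Section~\ref{se:applications} contains applications to primary ideals, to algebras generated by analytic
functions, and to families of linear operators.

Some of the ideas have antecedents elsewhere.
The closest relative of Theorem~\ref{thm:main1} known to us is Vrbov\'a's theorem~\cite{V} that
$\bigcap_{z \in \mathbb{C}} (T-z)^N X = 0$ for large $N$ when $T$ is a generalized scalar operator on a Banach space $X$.
It corresponds to a finitely generated algebra, and its exponent depends on the functional calculus.
The principle that a distribution which is small at every point must vanish goes back to {\L}ojasiewicz~\cite{L}.
To treat arbitrary algebras with the sharp exponent, we construct partitions of unity inside the closure of $A$
which lose only a logarithm (Proposition~\ref{prop:intrinsic}).
They are a differentiable counterpart of the gentle partitions of unity of Lee and Naor~\cite{LN},
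built from normalized exponential weights like those in~\cite{MT}.
None of the results of these four papers is needed below.

\section{Background and conventions}\label{se:background}

Here we fix notation for derivatives and record two standard facts.
A general reference is~\cite{M}.

Choose finitely many smooth vector fields on $M$ which span every tangent space.
For a word $I$ in these vector fields, write $X^I$ for the corresponding differential operator and $|I|$ for the
length of the word. Given a continuous seminorm $p$ on $E$ and $h \in C^m(M,E)$, put
\[
  |h|_j(x) := \max_{|I| = j} \, p\big(X^I h(x)\big)
  \quad\text{and}\quad
  \|h\|_{K,k} := \max_{0 \le j \le k} \ \sup_{x \in K} |h|_j(x).
\]
For real-valued functions, $p$ is the absolute value. The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
  |gh|_l \le \sum_{j=0}^l \binom{l}{j} |g|_j \, |h|_{l-j} .
\end{equation}

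\begin{de}
A \dfn{compact domain} is a compact submanifold with boundary of $M$ of full dimension.
A \dfn{test} is a triple $(K,k,p)$ consisting of a compact domain, an integer $1 \le k \le m$ and a
continuous seminorm on $E$.
\end{de}

The seminorms $\|\cdot\|_{K,k}$ of all tests form a directed family which defines the topology of $C^m(M,E)$.
A compact domain is the closure of its interior, so $\|h\|_{K,k} = 0$ whenever $h$ vanishes on $K$.
By~\eqref{eq:leibniz}, if $W$ is an $A$-submodule, then its closure $\overline{W}$ is an $\overline{A}$-submodule.

The \dfn{$k$-jet} $j^k_a h$ is the list of the partial derivatives of $h$ of order at most $k$ at $a$, in a
chart centred at $a$. It is an element of a finite power of $E$.

\begin{lem}\label{le:calculus}
If $g_1, \ldots, g_s \in \overline{A}$ and $\phi \in C^\infty(\R^s)$, then $\phi(g_1, \ldots, g_s) \in \overline{A}$.
\end{lem}

\begin{proof}
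Polynomials are dense in $C^\infty(\R^s)$, and composition with $(g_1, \ldots, g_s)$ is a continuous map
$C^\infty(\R^s) \to C^m(M)$.
\end{proof}

\begin{lem}\label{le:jets}
Let $W$ be a $C^m(M)$-submodule of $C^m(M,E)$, let $a \in M$, and let $k \le m$ be finite.
If $W(a) := \{ w(a) \mid w \in W \}$ equals $E$, then $j^k_a W$ contains all $k$-jets.
If $W(a)$ is dense in $E$, then $j^k_a W$ is dense in the space of $k$-jets.
\end{lem}

\begin{proof}
Let $J$ be $j^k_a W$ in the first case and its closure in the second.
Let $x_1, \ldots, x_n$ be smooth functions on $M$ which are coordinates centred at $a$.
We show by descending induction on $|\alpha| \le k$ that $J$ contains the jet of $x^\alpha v$ for all $v \in E$.
For $w \in W$, the jets of $x^\alpha w$ and $x^\alpha w(a)$ differ by terms of higher degree, which lie in $J$.
This gives the claim for $v \in W(a)$, and hence for all $v$.
\end{proof}

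\medskip
\noindent
\textbf{Conventions}
\smallskip

The manifold $M$ is smooth, Hausdorff and second countable, has no boundary, and has dimension $n \ge 1$.
Locally convex spaces are real and Hausdorff, but need not be complete.
Subalgebras contain the constants.
Supports are closed subsets of $M$.
The letter $C$ denotes a constant which may change from line to line, but which never depends on the scale $r$.

\section{Closures of modules}\label{se:closures}

We first construct partitions of unity in $\overline{A}$ and use them to prove the positive results.
We then give the examples which limit how far those results can be improved.

\subsection{Partitions of unity in a subalgebra}

Fix a test $(K,k,p)$. Let $\lambda$ be one of the two functions $\lambda(r) = 1$ and
$\lambda(r) = \log(1/r)$ on $(0,1/3]$.

\begin{de}\label{de:partitions}
A continuous pseudometric $\rho$ on $K$ has \dfn{$A$-partitions with loss $\lambda$} if there is a constant $C$
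such that, for each $r \in (0,1/3]$, there is a finite family of functions $\chi_i \in \overline{A}$ satisfying:
\begin{enumerate}
\item $\sum_i \chi_i = 1$ on $K$;
\item each set $K \cap \supp \chi_i$ has $\rho$-diameter at most $r/2$;
\item $\sum_i \sum_{j=0}^k r^j |\chi_i|_j \le C \lambda(r)^k$ on $K$.
\end{enumerate}
\end{de}

With finitely many functions there is no loss:

\begin{prop}\label{prop:finite}
If the components of $\Psi : M \to \R^s$ lie in $A$, then $\rho(x,y) := |\Psi(x) - \Psi(y)|$ has
$A$-partitions with loss $1$.
\end{prop}

\begin{proof}
Choose $\theta \in C^\infty(\R^s)$ with compact support, of diameter $D$, such that
$\sum_{i \in \Z^s} \theta(y-i) = 1$.
Put $\chi_i := \theta(2D\Psi/r - i)$, and keep the finitely many $\chi_i$ whose supports meet $K$.
They lie in $\overline{A}$ by Lemma~\ref{le:calculus}, and (1) and (2) are clear.
Each point lies in a bounded number of the supports, and $|\chi_i|_j \le C r^{-j}$ on $K$ by the chain rule.
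This gives (3).
\end{proof}

The constant just obtained depends on $s$, so we cannot pass to infinitely many generators.
We use instead the fact that $K$ can be covered by polynomially many small balls.

\begin{prop}\label{prop:intrinsic}
For every subalgebra $A$, the intrinsic pseudometric is continuous and has $A$-partitions with loss $\log(1/r)$.
\end{prop}

\begin{proof}
Fix a Riemannian metric on $M$.
The functions with $\|g\|_{K,k} \le 1$ are uniformly Lipschitz for the path metric on each of the finitely many
components of $K$. So $\rho$ is continuous. Moreover, with $s := r/28$, there are points
$a_1, \ldots, a_N \in K$, where $3 \le N \le C r^{-n}$, such that every point of $K$ is within $\rho$-distance $s$
of one of them. (Repetitions are allowed.)

For each pair $(i,l)$, choose $g \in A$ with $\|g\|_{K,k} \le 1$ and $g(a_l) - g(a_i) \ge \rho(a_i,a_l) - s$, and put
$g_{il} := g - g(a_i)$.
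On $K$, the function $g_{il}$ is $1$-Lipschitz for $\rho$, and $|g_{il}|_j \le 1$ for $1 \le j \le k$.
For $x \in K$ we have
\[
  \rho(x,a_i) - 3s \le \max_l \, g_{il}(x) \le \rho(x,a_i),
\]
where the lower bound comes from choosing $a_l$ within $s$ of $x$.
Let $\beta := (\log N)/s$, so that $e^{\beta s} = N$ and $1 \le \beta \le C r^{-1} \log(1/r)$. Define
\[
  Z_i := \sum_{l=1}^N \exp(\beta g_{il}).
\]
Then
\begin{equation}\label{eq:Z}
  N^{-3} e^{\beta \rho(x,a_i)} \le Z_i(x) \le N e^{\beta \rho(x,a_i)} \qquad (x \in K).
\end{equation}

Fix a smooth function $\theta : \R \to [0,1]$ which is $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and put
\[
  \phi_i := \frac{\theta(\log Z_i - 3 \log N)}{Z_i}
  \quad\text{and}\quad
  \Phi := \sum_{i=1}^N \phi_i .
\]
By~\eqref{eq:Z}, at each point of $K$ some $Z_i$ is at most $N^2$, and so $\Phi \ge N^{-2}$ on $K$.
For every $i$, either $1/Z_i = \phi_i$ or $1/Z_i < N^{-3}$. Therefore
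\begin{equation}\label{eq:sumZ}
  \sum_i \frac{1}{Z_i} \le \Phi + N^{-2} \le 2\Phi \qquad \text{on } K.
\end{equation}
Choose $\eta \in C^\infty(\R)$ with $\eta(t) = 1/t$ for $t \ge N^{-2}/2$, and set $\chi_i := \phi_i \, \eta(\Phi)$.
These functions lie in $\overline{A}$ by Lemma~\ref{le:calculus}, and $\chi_i = \phi_i/\Phi$ near $K$, which gives (1).
On $\supp \chi_i$ we have $Z_i \le e N^3 \le N^4$. So~\eqref{eq:Z} shows that
$\rho(x,a_i) \le 7s$ for $x \in K \cap \supp \chi_i$, which gives (2).

It remains to estimate derivatives on $K$. Let $1 \le j \le k$; the constants that follow depend only on $k$ and $\theta$.
The chain rule gives $|\exp(\beta g_{il})|_j \le C \beta^j \exp(\beta g_{il})$.
Summing over $l$, we get $|Z_i|_j \le C \beta^j Z_i$, and hence $|\log Z_i|_j \le C \beta^j$.
Now $\phi_i = N^{-3} \vartheta(\log Z_i - 3 \log N)$, where $\vartheta(t) := \theta(t) e^{-t}$, and the derivatives of
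$\vartheta$ of order at most $k$ are bounded by $C e^{-t}$. Thus
\[
  |\phi_i|_j \le C \beta^j / Z_i .
\]
By~\eqref{eq:sumZ}, it follows that $|\Phi|_j \le C \beta^j \Phi$, and so $|1/\Phi|_j \le C \beta^j/\Phi$.
The last three bounds also hold for $j = 0$. Using~\eqref{eq:leibniz} and~\eqref{eq:sumZ}, we conclude that
\[
  \sum_i |\chi_i|_j \le C \beta^j \sum_i \frac{1}{Z_i \Phi} \le 2C \beta^j \qquad (0 \le j \le k).
\]
Since $r \beta \le C \log(1/r)$, this gives (3).
\end{proof}

\subsection{Localization}

The balls $B(a,r)$ and the local error~\eqref{eq:error} make sense for any pseudometric on $K$.
The next result converts pointwise bounds on the local error into approximation on all of $K$.

\begin{thm}\label{thm:local}
Let $W$ be an $A$-submodule of $C^m(M,E)$, let $f \in C^m(M,E)$, and let $(K,k,p)$ be a test.
Let $\rho$ be a continuous pseudometric on $K$ which has $A$-partitions with loss $\lambda$.
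If $\lambda(r)^k e(a,r) \to 0$ as $r \to 0$ for each $a \in K$, then
$\inf_{w \in W} \|f-w\|_{K,k} = 0$.
\end{thm}

It is proved in Section~\ref{se:proof}.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
If $f \in \overline{W}$, then all local errors are zero.
The converse follows from Proposition~\ref{prop:intrinsic} and Theorem~\ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $f$ belong to the intersection, let $(K,k,p)$ be a test, and let $a \in K$.
There is a $w \in W$ such that $f-w$ is a finite sum of products $g_0 \cdots g_k h$ with $g_i \in \fm_a$.
The definition of the intrinsic pseudometric gives $|g_i| \le r \|g_i\|_{K,k}$ on $B(a,r)$.
In each term of a $j$th derivative of $g_0 \cdots g_k h$, at least $k+1-j$ of the factors $g_i$ are not differentiated.
Hence $|f-w|_j \le C r^{k+1-j}$ on $B(a,r)$ for $r \le 1$, and so $e(a,r) \le Cr$.
By Theorem~\ref{thm:main2}, $f \in \overline{W} = W$. The other inclusion is trivial.
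\end{proof}

\begin{ex}
Let $m$ be finite, let $A = C^m(\R)$, and let $W$ be the closed ideal of functions whose $m$-jet at $0$ vanishes.
The function $f(t) = t^m$ is not in $W$, but it lies in $\fm_0^m$.
For $a \ne 0$, it agrees near $a$ with an element of $W$, and so it lies in $W + \fm_a^m$.
Thus the exponent in Theorem~\ref{thm:main1} is optimal.
\end{ex}

\subsection{Modules over the full algebra}

\begin{proof}[Proof of Theorem~\ref{thm:main3}\textup{(1)}]
Let $(K,k,p)$ be a test, let $\Psi : M \to \R^s$ be a smooth embedding, and put $\rho(x,y) := |\Psi(x) - \Psi(y)|$.
Given $a \in K$, choose $w \in W$ with $j^k_a w = j^k_a f$.
Apply Taylor's formula to $\ell \circ (f-w)$, uniformly over the linear functionals $\ell$ with $|\ell| \le p$.
By the Hahn--Banach theorem, this gives $|f-w|_j(x) = o(\rho(x,a)^{k-j})$ as $x \to a$, for $0 \le j \le k$.
So $e(a,r) \to 0$, and Proposition~\ref{prop:finite} and Theorem~\ref{thm:local} apply.
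\end{proof}

Both of our negative results use the following construction.
Suppose given a continuous seminorm $p$ on $E$, vectors $v_0, v_1, \ldots \in E$, linear functionals
$\ell_0, \ell_1, \ldots$ and constants $C_i > 0$ such that
\begin{equation}\label{eq:biorth}
  v_i \to 0, \qquad \ell_i(v_l) = \delta_{il} \qquad\text{and}\qquad |\ell_i| \le C_i \, p .
\end{equation}
For $j \ge 1$, let $\omega_j := 2^j (C_{2j-1} + C_{2j})$, and define functions of $t \in \R$ by
\[
  c_0 := 1, \qquad c_{2j-1} := \cos(\omega_j t), \qquad c_{2j} := \sin(\omega_j t)
\]
and
\[
  w_{ij} := v_i - c_i \, (c_{2j-1} v_{2j-1} + c_{2j} v_{2j}) \qquad (i \ge 0,\ j \ge 1).
\]
These functions have two properties:
\begin{equation}\label{eq:w}
  \sum_l c_l(t) \, \ell_l(w_{ij}(t)) = 0
  \qquad\text{and}\qquad
  \lim_{j \to \infty} w_{ij}(t) = v_i .
\end{equation}
The frequencies are chosen so that the series $\sum_l c_l \, \ell_l(h)$ converges as a distribution for every $h$ of
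class $C^1$.
Indeed, let $t$ be the first coordinate on $\R^n$, let $\psi \in C^\infty(\R^n)$ have compact support, and let
$l \in \{2j-1, 2j\}$. Integrating by parts in $t$ gives
\begin{equation}\label{eq:parts}
  \Big| \int \psi \, c_l \, \ell_l(h) \, dx \Big| \le 2^{-j} \int p\big(\partial_t(\psi h)\big) \, dx .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main3}\textup{(2)}]
($\Leftarrow$) Suppose that $j^k_a f$ is in the closure of $j^k_a W$ for all $a$ and $k$.
Let $p$ be a continuous seminorm, and let $\pi$ be the projection onto the finite-dimensional normed space $E/\ker p$.
Then $j^k_a(\pi f)$ is in the closure of $j^k_a(\pi W)$, which is finite-dimensional and therefore closed.
By part (1), $\pi f$ is in the closure of $\pi W$. As $p$ is arbitrary, $f \in \overline{W}$.

($\Rightarrow$) Let $p$ be a continuous seminorm whose kernel has infinite codimension.
We first arrange~\eqref{eq:biorth}.
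Given $v_l$ and $\ell_l$ for $l < i$, the common kernel of these $\ell_l$ has finite codimension, so it contains a vector
$v_i$ with $p(v_i) \ne 0$.
Modulo $\ker p$, this vector is not in the span of the earlier ones.
The Hahn--Banach theorem gives a functional $\ell_i$, bounded by a multiple of $p$, which is $1$ on $v_i$ and $0$ on the
earlier vectors.
Since $E$ is metrizable, we can rescale the pairs $(v_i, \ell_i)$ so that $v_i \to 0$.

Choose a smooth function $t$ on $M$ which is the first coordinate in some chart, and use it to regard $c_l$ and $w_{ij}$ as
functions on $M$. Let $W$ be the $C^m(M)$-module generated by the $w_{ij}$, and let $f$ be the constant function $v_0$.
The elements of $W$ take values in the span $F$ of the $v_i$, and each $W(a)$ is dense in $F$ by~\eqref{eq:w}.
By Lemma~\ref{le:jets}, applied to $F$, the jet $j^k_a f$ is in the closure of $j^k_a W$ for all $a$ and $k$.

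Now choose a smooth function $\psi$ with compact support in the chart and $\int \psi \, dx = 1$. By~\eqref{eq:parts},
\[
  T(h) := \sum_{l \ge 0} \int \psi \, c_l \, \ell_l(h) \, dx
\]
defines a continuous linear functional on $C^m(M,E)$.
It vanishes on $W$ by~\eqref{eq:w}, whereas $T(f) = 1$. So $f \notin \overline{W}$.
\end{proof}

\subsection{A pair of subalgebras}

To turn this module into an algebra, we realize the functionals $\ell_i$ as derivations.

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
Use coordinates $(t,y)$ on $\R^2$, put $y_i := 2^{-i}$ for $i \ge 0$, and define
\begin{align*}
  B &:= \{ h \in C^\infty(\R^2) \mid h(t,y_i) = h(t,0) \text{ for all $t$ and $i$} \}, \\
  E &:= \{ v \in C^\infty(\R) \mid v(y_i) = 0 \text{ for all $i$} \}.
\end{align*}
Then $B$ is a closed subalgebra, and we regard $E$ as a subspace of $B$ consisting of functions of $y$.
Choose $v_i \in E$ with $v_i'(y_i) \ne 0$ and $v_i'(y_l) = 0$ for $l \ne i$, scaled so that $v_i \to 0$.
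Then~\eqref{eq:biorth} holds with $\ell_i(v) := v'(y_i)/v_i'(y_i)$ and $p(v) := \sup_{[0,1]} |v'|$.
The resulting functions $w_{ij}$ are elements of $B$.

For $h \in B$, put
\[
  \sigma(h) := \sum_{l \ge 0} c_l(t) \, \frac{\partial_y h(t,y_l)}{v_l'(y_l)} .
\]
Apply~\eqref{eq:parts} to the $E$-valued function $t \mapsto h(t,\cdot) - h(t,0)$.
It shows that the series converges to a distribution on $\R$, whose value on each test function depends continuously on $h$.
The definition of $B$ gives
\[
  \sigma(gh) = g(\cdot,0) \, \sigma(h) + h(\cdot,0) \, \sigma(g).
\]
Hence $A := \ker \sigma$ is a closed subalgebra of $B$.
It contains all smooth functions of $t$ and, by~\eqref{eq:w}, all of the $w_{ij}$.
It is not equal to $B$, since $\sigma(v_0) = 1$.

We claim that for each $\tau \in \R$, the closure $D$ of $A + (t-\tau)B$ equals $B$.
For $h \in B$, we have
\[
  h(t,y) - h(\tau,y) = (t-\tau) \int_0^1 \partial_t h(\tau + s(t-\tau), y) \, ds \in (t-\tau)B,
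\]
and $h(\tau,\cdot)$ is a constant plus an element of $E$. So it suffices to show that $E \subseteq D$.
Taking $h = w_{ij}$ shows that $w_{ij}(\tau) \in D$, and then $v_i \in D$ by~\eqref{eq:w}.
If $v \in E$ vanishes near $0$, then only finitely many $\ell_i(v)$ are non-zero and $v - \sum_i \ell_i(v) v_i \in A$,
so $v \in D$.
An arbitrary $v \in E$ is flat at $0$, because its zeros accumulate there.
Multiplying it by rescaled cutoff functions expresses it as a limit of elements of $E$ which vanish near $0$.
This proves the claim.

Since $t - \tau \in A$, the claim shows by induction that $A + (t-\tau)^k B$ is dense in $B$ for every $k$.
If $a = (\tau,y)$, then $t - \tau \in \fm_a$, and (1) follows.

For (2), let $B'$ be a closed subalgebra of finite codimension in $B$ which contains $A$.
Multiplication by $t$ induces an endomorphism of $B/B'$.
By the claim, $t - \tau$ acts surjectively for every real $\tau$.
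So does every polynomial in $t$ without real roots, since it is invertible in $A$.
Thus every non-zero real polynomial in $t$ acts surjectively, and the Cayley--Hamilton theorem gives $B/B' = 0$.
\end{proof}

\section{Some applications}\label{se:applications}

Whitney's theorem implies that every closed ideal of $C^m(M)$ is an intersection of primary ideals.
This statement holds in every closed subalgebra:

\begin{cor}
Let $A$ be a closed subalgebra of $C^m(M)$ and let $J$ be a closed ideal of $A$.
Then $J = \bigcap_{a,k} (J + \fm_a^{k+1})$, with $a$ and $k$ as in Theorem~\ref{thm:main1}.
In particular, $J$ is an intersection of primary ideals of $A$.
\end{cor}

\begin{proof}
The intersection contains $J$, and is contained in $J$ by Theorem~\ref{thm:main1}.
A proper ideal which contains a power of the maximal ideal $\fm_a$ is primary.
\end{proof}

Next we give a condition under which ordinary Taylor series do determine closures.
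Fix a complete Riemannian metric on $M$.

\begin{de}
A smooth map $\Psi : M \to \R^s$ has \dfn{{\L}ojasiewicz fibres} if for each compact set $K \subseteq M$ and each
$b \in \Psi(K)$ there are a compact set $Z \subseteq \Psi^{-1}(b)$ and constants $c, N > 0$ such that
\[
  |\Psi(x) - b| \ge c \, \min\{1, \dist(x,Z)\}^N \qquad (x \in K).
\]
\end{de}

The constants may depend on $b$ in any way.
Every real analytic map, proper or not, has {\L}ojasiewicz fibres.
This is {\L}ojasiewicz's inequality~\cite[Chapter~IV]{M}, which says that near any point of its zero set, the absolute
value of an analytic function dominates a positive multiple of a power of the distance to that set,
applied to $|\Psi - b|^2$.
The following may be compared with~\cite{T}.

\begin{thm}
Let $\Psi$ have {\L}ojasiewicz fibres, let $A$ be the algebra generated by its components, and let $W$ be a finitely
generated $A$-submodule of $C^\infty(M,E)$.
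Then $f \in \overline{W}$ if and only if, for every $l$ and every finite subset $F$ of a fibre of $\Psi$,
some element of $W$ has the same $l$-jet as $f$ at each point of $F$.
\end{thm}

\begin{proof}
Let $w_1, \ldots, w_d$ generate $W$. For $b \in \R^s$ and $l \in \N$, let $V$ be the span of the functions
$(\Psi-b)^\alpha w_i$ with $|\alpha| \le l$.
This is a finite-dimensional subspace of $W$, and each element of $W$ has the same $l$-jets along $\Psi^{-1}(b)$ as
some element of $V$.

($\Rightarrow$) If $F \subseteq \Psi^{-1}(b)$, then the $l$-jets of $W$ along $F$ form a finite-dimensional space,
which is therefore closed.

($\Leftarrow$) Let $(K,k,p)$ be a test, let $a \in K$ and put $b := \Psi(a)$.
Take $Z$ and $N$ as in the definition, and choose $l \ge k + N(k+1)$.
For each finite $F \subseteq \Psi^{-1}(b)$, the elements of $V$ with the same $l$-jets as $f$ along $F$ form a non-empty
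affine subspace of $V$.
These subspaces are closed under finite intersections, so one of least dimension is contained in all of them.
Hence some $w \in V$ has the same $l$-jets as $f$ along the whole fibre.
For small $r$, Taylor's formula shows that if $x \in K$ and $|\Psi(x) - b| \le r$, then
\[
  |f-w|_j(x) \le C \dist(x,Z)^{l-k} \le C r^{k+1} \qquad (0 \le j \le k).
\]
So $e(a,r) \le Cr$ for the pseudometric of Proposition~\ref{prop:finite}, and Theorem~\ref{thm:local} applies.
\end{proof}

Finally, linear equations which are solvable for each value of a parameter have approximate solutions that
depend smoothly on the parameter. No bounds on the individual solutions are needed.

\begin{cor}
Let $E'$ and $E$ be locally convex spaces, and let $P_x : E' \to E$, for $x \in M$, be surjective linear maps.
Suppose that $(Ph)(x) := P_x(h(x))$ defines a map $P : C^m(M,E') \to C^m(M,E)$.
Then $P$ has dense range.
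\end{cor}

\begin{proof}
The range $W$ is a $C^m(M)$-submodule, and applying $P$ to constant functions shows that $W(a) = E$ for every $a$.
Now use Lemma~\ref{le:jets} and Theorem~\ref{thm:main3}(1).
\end{proof}

\section{Proof of Theorem~\ref*{thm:local}}\label{se:proof}

We argue by duality. A functional separating $f$ from $W$ has a non-empty support, in a sense adapted to $A$.
Baire's theorem makes the local errors uniformly bounded on a portion of that support, and dominated
convergence then shows that this portion is empty.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $\inf_{w \in W} \|f-w\|_{K,k} > 0$.
By the Hahn--Banach theorem, there is a linear functional $T$ on $C^m(M,E)$ such that
\[
  T|_W = 0, \qquad T(f) \ne 0 \qquad\text{and}\qquad |T(h)| \le \|h\|_{K,k} \text{ for all } h.
\]
Since $T$ vanishes on $\overline{W}$, we have $T(gw) = 0$ for all $g \in \overline{A}$ and $w \in W$.
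By Lemma~\ref{le:measure} below, there is a Borel probability measure $\mu$ on $K$ with
$|T(h)| \le \int_K \max_{j \le k} |h|_j \, d\mu$ for all $h$.

\smallskip
\noindent
\textbf{Step 1:} We show that if $g, \chi \in \overline{A}$ and $K \cap \supp \chi \subseteq B(a,r)$, with $r \le 1$, then
\begin{equation}\label{eq:basic}
  |T(g \chi f)| \le 4^k \, \|g\|_{K,k} \; e(a,r) \int_K \sum_{j=0}^k r^j |\chi|_j \, d\mu .
\end{equation}
Let $\eps > e(a,r)$, and choose $w \in W$ such that $|f-w|_j \le \eps r^{k-j}$ on $B(a,r)$ for $0 \le j \le k$.
For $l \le k$, the inequality~\eqref{eq:leibniz} gives
\[
  |\chi (f-w)|_l \le \sum_{j=0}^l \binom{l}{j} |\chi|_j \, \eps \, r^{k-l+j} \le 2^k \eps \sum_{j=0}^k r^j |\chi|_j
\]
on $K \cap \supp \chi$, and the left side vanishes on the rest of $K$.
Multiplying by $g$ costs a further factor of at most $2^k \|g\|_{K,k}$.
Since $T(g \chi f) = T(g \chi (f-w))$, integrating and letting $\eps \to e(a,r)$ gives~\eqref{eq:basic}.

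\smallskip
\noindent
\textbf{Step 2:} Call $a \in K$ \dfn{null} if there is an $r_a > 0$ such that $T(gf) = 0$ for every $g \in \overline{A}$
with $K \cap \supp g \subseteq B(a,r_a)$.
The set $S$ of points of $K$ which are not null is closed for $\rho$. We claim that
\begin{equation}\label{eq:support}
  T(gf) = 0 \quad \text{whenever $g \in \overline{A}$ and $S \cap \supp g = \emptyset$.}
\end{equation}
If $K \cap \supp g$ is empty, then $\|gf\|_{K,k} = 0$ and there is nothing to prove.
Otherwise, since $\rho$ is continuous, this compact set is covered by finitely many balls $B(a,r_a/2)$ with $a$ null.
Take a partition $(\chi_i)$ as in Definition~\ref{de:partitions}, with $r$ smaller than each of these $r_a$.
Each set $K \cap \supp(g\chi_i)$ is contained in one of the balls $B(a,r_a)$, so $T(g \chi_i f) = 0$.
As $gf - \sum_i g \chi_i f$ vanishes on $K$, the claim follows.

Taking $g = 1$ in~\eqref{eq:support} shows that $S$ is not empty.

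\smallskip
\noindent
\textbf{Step 3:} For each integer $\nu \ge 3$, let
\[
  S_\nu := \{ a \in S \mid \lambda(r)^k e(a,r) \le 1 \text{ for all } r \le 1/\nu \}.
\]
By hypothesis, these sets cover $S$. With the pseudometric $\rho$, the set $S$ is compact, and hence complete.
By Baire's theorem, there are $\nu$, $a_0 \in S$ and $r_0 > 0$ such that $S \cap B(a_0,r_0)$ is contained in the
$\rho$-closure of $S_\nu$.

\smallskip
\noindent
\textbf{Step 4:} We obtain a contradiction by showing that $a_0$ is null.
Let $g \in \overline{A}$ satisfy $K \cap \supp g \subseteq B(a_0,r_0)$.
For $r \le 1/\nu$, take a partition $(\chi_i)$ as in Definition~\ref{de:partitions}, and let $I$ be the set of indices
for which $\supp(g\chi_i)$ meets $S$. By~\eqref{eq:support},
\[
  T(gf) = \sum_{i \in I} T(g \chi_i f).
\]
For $i \in I$, put
\[
  \eps_i := \inf \{ e(a,r) \mid a \in K \text{ and } K \cap \supp \chi_i \subseteq B(a,r) \}.
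\]
We have two bounds on this number.
First, $K \cap \supp \chi_i$ has diameter at most $r/2$, so $\eps_i \le e(x,r)$ for every $x$ in this set.
Second, this set contains a point of $S \cap B(a_0,r_0)$, and by Step 3 there is an $a \in S_\nu$ within $r/2$ of
that point. Then $K \cap \supp \chi_i \subseteq B(a,r)$, and so $\eps_i \le \lambda(r)^{-k}$.

Consider the continuous function
\[
  F_r := \sum_{i \in I} \eps_i \sum_{j=0}^k r^j |\chi_i|_j
\]
on $K$. The two bounds and Definition~\ref{de:partitions}(3) give
\[
  0 \le F_r(x) \le C \min \{ 1, \ \lambda(r)^k e(x,r) \} \qquad (x \in K).
\]
So the functions $F_r$ are uniformly bounded, and tend to $0$ pointwise as $r \to 0$.
On the other hand, \eqref{eq:basic} gives
\[
  |T(gf)| \le 4^k \, \|g\|_{K,k} \int_K F_r \, d\mu .
\]
Letting $r \to 0$ along a sequence and using dominated convergence, we find that $T(gf) = 0$.
Thus $a_0$ is null, although $a_0 \in S$.
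\end{proof}

\begin{lem}\label{le:measure}
Let $T$ be a linear functional on $C^m(M,E)$ with $|T(h)| \le \|h\|_{K,k}$ for all $h$, and write
$N_h := \max_{j \le k} |h|_j \in C^0(K)$.
Then there is a Borel probability measure $\mu$ on $K$ such that $|T(h)| \le \int_K N_h \, d\mu$ for all $h$.
\end{lem}

The argument is the usual one for Pietsch's domination theorem~\cite{P}.

\begin{proof}
Let $P$ be the set of all $\phi \in C^0(K)$ such that $\phi \ge N_h - T(h)$ for some $h$.
Since $h \mapsto N_h$ is sublinear, $P$ is a convex cone, and it contains all non-negative functions.
Every element of $P$ has a non-negative maximum, because $\max_K N_h = \|h\|_{K,k}$.
So $P$ is disjoint from the open convex cone of strictly negative functions.
By the Hahn--Banach theorem, some non-zero continuous functional on $C^0(K)$ is non-negative on $P$.
It is positive, so after scaling it is given by a probability measure $\mu$.
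Then $T(h) \le \int_K N_h \, d\mu$ for all $h$, and replacing $h$ by $-h$ completes the proof.
\end{proof}

\begin{thebibliography}{AKOW}

\bibitem[AKOW]{AKOW}
G.~R. Allan, G.~Kakiko, A.~G. O'Farrell and R.~O. Watson,
\emph{Finitely-generated algebras of smooth functions, in one dimension},
J. Funct. Anal. \textbf{158} (1998), 458--474.

\bibitem[LN]{LN}
J.~R. Lee and A.~Naor,
\emph{Extending Lipschitz functions via random metric partitions},
Invent. Math. \textbf{160} (2005), 59--95.

\bibitem[L]{L}
S.~{\L}ojasiewicz,
\emph{Sur la valeur et la limite d'une distribution en un point},
Studia Math. \textbf{16} (1957), 1--36.

\bibitem[M]{M}
B.~Malgrange,
\emph{Ideals of differentiable functions},
Oxford University Press, 1966.

\bibitem[MT]{MT}
F.~McSherry and K.~Talwar,
\emph{Mechanism design via differential privacy},
Proceedings of the 48th IEEE Symposium on Foundations of Computer Science (2007), 94--103.

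\bibitem[N1]{N1}
L.~Nachbin,
\emph{Sur les alg\`ebres denses de fonctions diff\'erentiables sur une vari\'et\'e},
C. R. Acad. Sci. Paris \textbf{228} (1949), 1549--1551.

\bibitem[N2]{N2}
L.~Nachbin,
\emph{On the closure of modules of continuously differentiable mappings},
Rend. Sem. Mat. Univ. Padova \textbf{60} (1978), 33--42.

\bibitem[P]{P}
A.~Pietsch,
\emph{Absolut $p$-summierende Abbildungen in normierten R\"aumen},
Studia Math. \textbf{28} (1967), 333--353.

\bibitem[T]{T}
J.-C. Tougeron,
\emph{An extension of Whitney's spectral theorem},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{40} (1971), 139--148.

\bibitem[V]{V}
P.~Vrbov\'a,
\emph{Structure of maximal spectral spaces of generalized scalar operators},
Czechoslovak Math. J. \textbf{23} (1973), 493--496.

\bibitem[W]{W}
H.~Whitney,
\emph{On ideals of differentiable functions},
Amer. J. Math. \textbf{70} (1948), 635--658.

\end{thebibliography}

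\end{document}
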